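\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\title[Almost reducibility of Gevrey cocycles]{Optimal almost reducibility of Gevrey quasi-periodic cocycles and the critical width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\sll}{\mathrm{sl}(2,\R)}
\newcommand{\ep}{\epsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

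\begin{document}

\begin{abstract}
We find the optimal arithmetic condition for local almost reducibility of $\nu$-Gevrey $\SL$ cocycles, $0<\nu<1$. It holds at every Gevrey width if and only if $\ln|n\cdot\alpha|_\T=o(|n|^\nu)$, and in that case no width is lost. When the small divisors decay like $e^{-\beta|2\pi n|^\nu}$, there is a transition in the width. For one frequency it occurs exactly at $2(1-\nu)\beta$: above this value all cocycles near a constant are almost reducible, and below it nonuniformly hyperbolic cocycles accumulate at every non-hyperbolic constant. We also compute the critical width of every frequency vector with isolated resonances. The same transition governs the Lyapunov exponent of Schr\"odinger operators with small Gevrey potentials.
\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha\in\R^d$ with $(1,\alpha)$ rationally independent. The spectrum $\Sigma_{v,\alpha}$ of the operator
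\[
(H_{v,\alpha,\theta}u)_n=u_{n+1}+u_{n-1}+v(\theta+n\alpha)u_n
\]
on $\ell^2(\Z)$ is studied, for small $v$, through cocycles $(\alpha,A_0e^{f_0})$ with $A_0\in\SL$ constant and $f_0:\T^d\to\sll$ small. Fix $0<\nu<1$, write $|n|=\sum|n_i|$, and let $G^\nu_r$ be the Gevrey algebra of \emph{width} $r$, with norm
\[
|f|_r=\sum_n\|\hat f(n)\|e^{rw(n)},\qquad w(n)=|2\pi n|^\nu .
\]
A cocycle is \emph{almost reducible with width $r$} if a sequence of its $G^\nu_r$-conjugates converges in $G^\nu_r$ to a constant (see Section \ref{s:coc}). We ask for which frequencies and widths this is true of all cocycles near a constant.

\subsection{Almost reducibility without loss of width}
For Diophantine $\alpha$ and analytic perturbations, almost reducibility is due to Eliasson \cite{E}. Chavaudret \cite{C} obtained a positive limiting width, in the analytic and Gevrey classes. Li \cite[Theorem 1.1]{L} proved that if $\alpha$ is Diophantine and $r<r_0$, then $(\alpha,A_0e^{f_0})$ is almost reducible with width $r$ once $|f_0|_{r_0}$ is below a threshold. That threshold tends to zero as $r\to r_0$.

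Weaker arithmetic conditions have also been treated. Put $\Psi(t)=\max_{0<|n|\le t}|n\cdot\alpha|_\T^{-1}$, where $|x|_\T=\operatorname{dist}(x,\Z)$. Following the reducibility theorem of Bounemoura--Chavaudret--Liang \cite{BCL}, Chatal--Chavaudret \cite{CC} proved almost reducibility of ultradifferentiable linear flows under a Brjuno--R\"ussmann condition, which in our class reads $\int^\infty t^{-1-\nu}\ln\Psi(t)\,dt<\infty$. Recently Wang--You \cite{WY} treated one-frequency cocycles with very general Fourier weights. For the Gevrey weight they require $\ln\Psi(t)=O(t^{\nu'})$ with $\nu'<\nu$. All these results lose width. We set
\[
\beta=\beta_\nu(\alpha)=\limsup_{|n|\to\infty}\frac{-\ln|n\cdot\alpha|_\T}{w(n)}\in[0,\infty].
\]

\begin{theorem}\label{t1}
There is $C_\nu>0$, depending only on $\nu$, with the following property. Let $r_0>C_\nu\beta_\nu(\alpha)$ and $A_0\in\SL$. There is $\ep_*=\ep_*(\alpha,\nu,r_0,\|A_0\|)>0$ such that, if $f_0\in G^\nu_{r_0}(\T^d,\sll)$ and $|f_0|_{r_0}<\ep_*$, then $(\alpha,A_0e^{f_0})$ is almost reducible with the same width $r_0$.
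\end{theorem}

If $\beta=0$, every $r_0>0$ is allowed. The condition $\beta=0$ is strictly weaker than the Brjuno--R\"ussmann condition: take $d=1$ and continued fraction denominators with $\ln q_{j+1}\sim q_j^\nu/j$. The endpoint $r=r_0$ improves \cite{L} even for Diophantine $\alpha$. The idea that the arithmetic condition of the linear cohomological equation should suffice in non-quasianalytic classes is due to Bounemoura \cite{B}, who studied the linearization of Gevrey vector fields on the torus.

\subsection{The critical width}
For one frequency and analytic perturbations no arithmetic condition is needed, by Hou--You \cite{HY} and You--Zhou \cite{YZ}. For Gevrey perturbations, Cheng--Ge--You--Zhou \cite{CGYZ} proved rotations reducibility for every irrational frequency when the rotation number is Diophantine. They also report Gevrey counterexamples of Avila and Krikorian, which show that the smallness cannot be uniform in both the frequency and the rotation number. We have not seen that construction. Here the frequency is fixed, and we locate the width at which almost reducibility breaks down.

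For $q\in\Z^d\setminus\{0\}$ let $p$ be the integer nearest to $q\cdot\alpha$, and put
\begin{gather*}
Q(q)=|q\cdot\alpha|_\T^{-1},\qquad
H(q)=\min\big\{|m|+Q(q)|m\cdot\alpha-p'|:\ (m,p')\in\Z^{d+1}\setminus\R(q,p)\big\},\\
r_*(\alpha)=\limsup_{|q|\to\infty}\frac{2\big(\ln Q(q)-\nu\ln H(q)\big)}{w(q)}.
\end{gather*}
By Lemma \ref{l:ar}, $2(1-\nu/d)\beta\le r_*\le2\beta$.

\begin{theorem}\label{t2}
Let $0<r_0<r_*(\alpha)$. Every $A_0\in\SL$ with $|\operatorname{tr}A_0|\le2$ is a $G^\nu_{r_0}$-limit of nonuniformly hyperbolic cocycles over $\alpha$. These are not almost reducible, even in the $C^0$ topology.
\end{theorem}

Theorems \ref{t1} and \ref{t2} give the optimal arithmetic condition in every dimension.

\begin{corollary}
The conclusion of Theorem \ref{t1} holds for all $A_0$ and every $r_0>0$ if and only if $\beta_\nu(\alpha)=0$. It holds for all $A_0$ and some $r_0>0$ if and only if $\beta_\nu(\alpha)<\infty$. Both equivalences remain true if an arbitrary loss of width is allowed.
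\end{corollary}

We say that $\alpha$ has \emph{isolated resonances} if, for every $c>0$, all but finitely many $q$ with $|q\cdot\alpha|_\T\le e^{-cw(q)}$ satisfy
\begin{equation}\label{iso}
|m\cdot\alpha-p'|\ge e^{-cw(q)}\quad\text{for all }(m,p')\in\Z^{d+1}\setminus\R(q,p)\text{ with }|m|\le|q|^{1/c}.
\end{equation}
This is automatic when $d=1$. For such frequencies Theorem \ref{t2} is sharp.

\begin{theorem}\label{t3}
Let $\alpha$ have isolated resonances, $r_0>r_*(\alpha)$ and $A_0\in\SL$. There is $\ep_*=\ep_*(\alpha,\nu,r_0,\|A_0\|)>0$ such that, if $|f_0|_{r_0}<\ep_*$, then $(\alpha,A_0e^{f_0})$ is almost reducible with every width $r<r_0$.
\end{theorem}

Together with Lemma \ref{l:ar}, this gives explicit values.

\begin{corollary}
For $d=1$ and every irrational $\alpha$, the conclusion of Theorem \ref{t3} holds for $r_0>2(1-\nu)\beta_\nu(\alpha)$, and that of Theorem \ref{t2} holds for $r_0<2(1-\nu)\beta_\nu(\alpha)$. For $d\ge2$, every irrational $\alpha_1$ and almost every $(\alpha_2,\dots,\alpha_d)$, the same transition occurs at $2(1-\nu/d)\beta_\nu(\alpha_1)$.
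\end{corollary}

\begin{remark}
We do not decide the case $r_0=r_*$. In the range $r_*<r_0\le C_\nu\beta$, which is empty unless $0<\beta<\infty$, we leave open the endpoint $r=r_0$ and the case of non-isolated resonances.
\end{remark}

\subsection{Schr\"odinger operators}
Let $S^v_E=\smat{E-v}{-1}{1}{0}$, and let $L$ denote the Lyapunov exponent.

\begin{theorem}\label{t4}
If $\alpha$ and $r_0$ are as in Theorem \ref{t1} or Theorem \ref{t3}, and $|v|_{r_0}$ is small, then $L(\alpha,S_E^v)=0$ for all $E\in\Sigma_{v,\alpha}$. If $0<r_0<r_*(\alpha)$, there are real $v$ with $|v|_{r_0}$ arbitrarily small, $2\in\Sigma_{v,\alpha}$ and $L(\alpha,S_2^v)>0$.
\end{theorem}

\subsection{Structure of the paper}
Section 2 introduces equivalent algebra norms on $G^\nu_{r_0}$. Changing the norm takes the place of shrinking the width. Section 3 contains a version of the Hou--You elimination lemma, whose proof is in the Appendix. Section 4 proves Theorem \ref{t1}, using the resonance cancellation of \cite{MP,E}. Sections 5, 6 and 7 prove Theorems \ref{t2}, \ref{t3} and \ref{t4}.

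\section{Preliminaries}
Matrices carry the Euclidean operator norm, and $[f]=\hat f(0)$. We fix $r_0$ and put
\[
s=\nu r_0,\qquad\kappa=r_0-s .
\]
The letters $C,c$ denote positive constants that are independent of the step of an iteration and of the small quantities in it.

\subsection{Gevrey functions}
Functions on $2\T^d$ have modes in $\frac12\Z^d$ and are normed by the same formula. Each $|\cdot|_r$, $r\ge0$, is an algebra norm; in particular $|\cdot|_0$ is the Wiener norm. By H\"older's inequality $r\mapsto\ln|f|_r$ is convex. We refer to this as \emph{interpolation}. Concavity gives, for $m\ne0$,
\begin{equation}\label{conc}
r_0w(m+n)\le r_0w(m)+s\,w(m)\frac{|n|}{|m|}=r_0w(m)+s\,w(n)\Big(\frac{|n|}{|m|}\Big)^{1-\nu}.
\end{equation}
For $0<h\le\infty$ and $0<t\le1$ define
\[
\Omega_{h,t}(n)=\max\big\{e^{\min(sw(n),\,h|n|)},\ te^{r_0w(n)}\big\},\qquad
\|f\|_{h,t}=\sum_n\|\hat f(n)\|\Omega_{h,t}(n),
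\]
and write $\|f\|_t=\|f\|_{\infty,t}$. Then
\[
\max(|f|_0,\,t|f|_{r_0})\le\|f\|_{h,t}\le|f|_{r_0},\qquad |f|_s\le\|f\|_t\le|f|_s+t|f|_{r_0}.
\]

\begin{lemma}\label{l:norm}
There is $C=C(\nu,r_0)$ such that $\|\cdot\|_{h,t}$ is submultiplicative whenever $\ln(1/t)\ge Ch^{-\nu/(1-\nu)}$. In particular every $\|\cdot\|_t$ is submultiplicative.
\end{lemma}
\begin{proof}
We show $\Omega(m+n)\le\Omega(m)\Omega(n)$ for $0<|n|\le|m|$. The function $\min(sw(n),h|n|)$ is concave and increasing in $|n|$, hence subadditive. It remains to bound $te^{r_0w(m+n)}$. If $sw(m)\le h|m|$, then by \eqref{conc} it is at most $te^{r_0w(m)}e^{\min(sw(n),h|n|)}$. Otherwise $|m|\le Ch^{-1/(1-\nu)}$, and it is at most $1$.
\end{proof}

\subsection{Quasi-periodic cocycles and reducibility}\label{s:coc}
For $A:\T^d\to\SL$ put $\mathcal A_k(\theta)=A(\theta+(k-1)\alpha)\cdots A(\theta)$ and $L(\alpha,A)=\lim\frac1k\int\ln\|\mathcal A_k\|$. By Furman's theorem \cite{F}, also $L=\lim\frac1k\ln\sup_\theta\|\mathcal A_k(\theta)\|$. If the cocycle is uniformly hyperbolic, then $\inf_\theta\|\mathcal A_k(\theta)\|\to\infty$. It is \emph{nonuniformly hyperbolic} if $L>0$ and it is not uniformly hyperbolic.

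A \emph{conjugacy} is a map $B\in G^\nu_{r_0}(2\T^d,\SL)$ with $B(\cdot+e)=\pm B$ for $e\in\Z^d$. It sends $A$ to $B(\cdot+\alpha)^{-1}AB$. Note that $|B^{-1}|_r=|B|_r$. Replacing $A$ by $-A$ does not affect almost reducibility, and we do so freely. Uniform hyperbolicity is $C^0$-open, $L$ is upper semicontinuous, and both are invariant under continuous conjugation. Hence
\begin{equation}\label{dich}
\text{a $C^0$ almost reducible cocycle is uniformly hyperbolic or has }L=0.
\end{equation}

Let $J=\smat0{-1}10$ and $R_\xi=e^{2\pi\xi J}$.

\begin{lemma}\label{l:bal}
Let $X\in\sll$, let $y$ be the norm of its symmetric part, and let $\lambda\ge2$. There is $P\in\SL$ with $\|P\|^2\le\lambda$ such that $X'=P^{-1}XP$ has $\|X'\|\le\|X\|$, and $X'$ is a multiple of $J$, or is diagonal, or has norm at most $3y/\lambda$.
\end{lemma}
\begin{proof}
After a rotation, $X=\smat0{b}{b'}0$ with $|b|\ge|b'|$, and $y=|b+b'|/2$. Assume $b\neq0$. Conjugate diagonally so that $(b,b')$ becomes $(b/\lambda',b'\lambda')$, where $\lambda'=\min(\lambda,|b/b'|^{1/2})$. If $\lambda'=|b/b'|^{1/2}$, the result is antisymmetric or symmetric, and in the second case a rotation diagonalizes it. Otherwise its norm is $|b|/\lambda$, and $|b'|\le|b|/4$ gives $|b|\le3y$.
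\end{proof}

Applied to $A-\frac12(\operatorname{tr}A)I$, the lemma has two consequences for $A$ in a bounded subset of $\SL$.
\begin{itemize}
\item[(B1)] For small $\eta$, some $P$ with $\|P\|^2\le1/\eta$ conjugates $A$ to a rotation, to a diagonal matrix, or to a matrix within $C\eta$ of $\pm I$.
\item[(B2)] If $A$ is elliptic, then $P^{-1}AP=R_\xi$ for some $\xi$ and some $P$ with $\|P\|^2\le C/|2\xi|_\T$.
\end{itemize}
For (B2), the inequality $\|X'\|\ge|\sin2\pi\xi|$ excludes the third alternative.

\subsection{Arithmetic of the frequency}
\begin{lemma}\label{l:ar}
\textup{(i)} For every $\alpha$, $1\le H\le\min(Q,CQ^{1/d})$. Hence $2(1-\nu/d)\beta\le r_*\le2\beta$.

\textup{(ii)} If $d=1$, then $\alpha$ has isolated resonances and $r_*=2(1-\nu)\beta$.

\textup{(iii)} If $d\ge2$ and $\alpha_1$ is irrational, then for almost every $\tilde\alpha\in\R^{d-1}$ the vector $\alpha=(\alpha_1,\tilde\alpha)$ has isolated resonances and $r_*(\alpha)=2(1-\nu/d)\beta_\nu(\alpha_1)$.
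\end{lemma}
\begin{proof}
(i) Clearly $H\ge1$, and $(m,p')=(0,1)$ gives $H\le Q$. If $d\ge2$, choose $i$ with $q_i\ne0$. Dirichlet's theorem gives $m\neq0$ with $m_i=0$, $|m|\le CQ^{1/d}$ and $|m\cdot\alpha|_\T\le CQ^{-(d-1)/d}$.

(ii) For $(m,p')\notin\R(q,p)$ we have
\begin{equation}\label{det}
1\le|mp-qp'|\le|q|\,|m\alpha-p'|+|m|/Q.
\end{equation}
So $Q/|q|\le H\le Q$, and $|m\alpha-p'|\ge1/(2|q|)$ for $|m|\le Q/2$. Both claims follow.

(iii) By Borel--Cantelli, for almost every $\tilde\alpha$ and every $\sigma>0$ there is $c_\sigma>0$ with
\begin{equation}\label{bc}
|n\cdot\alpha|_\T\ge c_\sigma(1+|n_1|)^{-2}|\tilde n|^{-(d-1+\sigma)}\quad\text{for }n=(n_1,\tilde n),\ \tilde n\ne0.
\end{equation}
Thus all large $q$ with $Q\ge e^{cw(q)}$ lie on the first axis, and \eqref{iso} follows from \eqref{det} and \eqref{bc}. For such $q$, let $(m,p')$ realize $H$. If $\tilde m=0$, then $H\ge Q/|q|$. Otherwise subtract $j(q,p)$ with $|j|\le H$ to arrange $|m_1|\le|q|$. Then $|m\cdot\alpha|_\T\le2H/Q$, and \eqref{bc} gives $H^{d+\sigma}\ge c_\sigma Q/(8|q|^2)$. The remaining $q$ contribute at most $2c$ to the $\limsup$ defining $r_*$. Let $c,\sigma\to0$ and use (i).
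\end{proof}

\section{The non-resonant modes}
In this section $\|\cdot\|$ is any submultiplicative norm $\|\cdot\|_{h,t}$, and the constants do not depend on it. Let $\mathfrak g=G^\nu_{r_0}(\T^d,\sll)$. For constant $A\in\SL$ put $\mathcal LY=A^{-1}Y(\cdot+\alpha)A-Y$. The next lemma goes back to \cite{HY}; compare \cite[Lemma 3.1]{L}. We need a smallness condition that is linear in $D$.

\begin{lemma}\label{l:el}
Let $\Pi$ be a projection of $\mathfrak g$ whose norm is bounded by an absolute constant. Suppose $\mathcal L$ has a linear right inverse $\Pi\mathfrak g\to\mathfrak g$ of norm at most $D$, where $D\ge1$. If $f\in\mathfrak g$ and $D\|f\|\le c$, then $Ae^f$ is conjugate to $Ae^g$ with $g\in\mathfrak g$ and
\[
\Pi g=0,\qquad\|g-(1-\Pi)f\|\le CD\|f\|^2,\qquad\|g\|\le C\|f\|.
\]
\end{lemma}

We then say that the modes in the range of $\Pi$ are \emph{eliminated}. Fix a nonzero $J_+\in\mathrm{sl}(2,\C)$ with $R_\xi^{-1}J_+R_\xi=e^{-4\pi i\xi}J_+$ for all $\xi$. Each $f\in\mathfrak g$ can be written as
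\[
f=f^0J+f^+J_++\overline{f^+J_+},
\]
where $f^0$ is real and the last two terms form the symmetric part. If $A=R_\xi$, then $\mathcal L$ multiplies the mode $n$ of $Y^0$ by $e^{2\pi in\cdot\alpha}-1$, and that of $Y^+$ by $e^{2\pi i(n\cdot\alpha-2\xi)}-1$. So we can eliminate, with $D=C/\eta$, any symmetric set of modes of $f^0$ on which $|n\cdot\alpha|_\T\ge\eta$, together with any set of modes of $f^+$ on which $|n\cdot\alpha-2\xi|_\T\ge\eta$.

For $k\in\Z^d$, the conjugacy $Z_k(\theta)=R_{k\cdot\theta/2}$ sends $R_\xi e^g$ to $R_{\xi-k\cdot\alpha/2}e^{\tilde g}$, where
\begin{equation}\label{shift}
\tilde g=Z_k^{-1}gZ_k,\qquad\tilde g^0=g^0,\qquad\tilde g^+=e^{-2\pi ik\cdot\theta}g^+.
\end{equation}

\begin{lemma}\label{l:hyp}
If $A=\pm\operatorname{diag}(e^x,e^{-x})$, $x\ne0$, and $\|f\|\le c\min(1,|x|)$, then $(\alpha,Ae^f)$ is almost reducible with width $r_0$.
\end{lemma}
\begin{proof}
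On the off-diagonal entries $\mathcal L$ acts by the multipliers $e^{2\pi in\cdot\alpha\pm2x}-1$, whose modulus is at least $1-e^{-2|x|}$. Eliminating these entries gives $\pm\operatorname{diag}(e^u,e^{-u})$ with $u\in G^\nu_{r_0}$. Diagonal conjugacies remove any finite number of nonzero modes of $u$.
\end{proof}

\section{Quantitative almost reducibility}\label{s:kam}
Fix $0<\delta\le1/100$. We call $(A,f)$ \emph{$\ep$-admissible} if
\[
\|A\|\le\|A_0\|+3,\qquad|f|_s\le\ep,\qquad|f|_{r_0}\le\ep^{-\delta}.
\]
The top norm may thus be large, but $\|f\|_t\le2\ep$ for $t=\ep^{1+\delta}$. Write $\ell=\ln(1/\ep)$ and $W=3\ell/\kappa$, and let $f_{>W}$ be the sum of the modes of $f$ with $w(n)>W$. Choose $K_1=K_1(\nu,\delta)\ge6$ with
\begin{equation}\label{K}
\frac{6\nu}{1-\nu}\Big(\frac3{K_1}\Big)^{(1-\nu)/\nu}\le\frac\delta4,
\end{equation}
and put $K=K_1/\kappa$. One step uses only the following arithmetic condition:
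\begin{equation}\tag{$\mathrm D_\ep$}
|n\cdot\alpha|_\T\ge\ep^{\delta/4}\quad\text{for }0<w(n)\le K\ell .
\end{equation}

\subsection{The inductive step}
We call the step \emph{resonant} if $A$ is conjugate to some $R_\xi$ with $|2\xi-k\cdot\alpha|_\T<\ep^{1/10}$ for some $k$ with $0<w(k)\le W$.

\begin{proposition}\label{p:step}
Let $\ep$ be small, let $(A,f)$ be $\ep$-admissible, and assume $(\mathrm D_\ep)$. Then $Ae^f$ is conjugate to $\pm A_+e^{f_+}$ with $|f_+|_s\le\ep^2$ and $|f_+|_{r_0}\le\ep^{-2\delta}$. Moreover:
\begin{itemize}
\item[I.] \textup{(Non-resonant case)} $\|A_+-A\|\le C\ep$ and $|f_+-f_{>W}|_{r_0}\le\ep^{1/2}$.
\item[II.] \textup{(Resonant case)} $\|A\pm I\|\ge c\ep^{\delta/4}$ and $\|A_+-I\|\le C\ep^{1/10}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $t=\ep^{1+\delta}$.

For I. Let $\lambda^{\pm1}$ be the eigenvalues of $A$. On the mode $n$, $\mathcal L$ is a bounded operator on $\mathrm{sl}(2,\C)$ with eigenvalues $\lambda^je^{2\pi in\cdot\alpha}-1$, $j=0,\pm2$. For $0<w(n)\le W$ these have modulus at least $c\ep^{1/10}$. Indeed, if $\lambda$ is real or $j=0$, the modulus is at least $c|n\cdot\alpha|_\T$, and otherwise we use non-resonance. By Cramer's rule we can eliminate these modes with $D=C\ep^{-3/10}$. We get
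\[
g=[g]+g_{>W},\qquad\|g\|_t\le C\ep,\qquad\|g_{>W}-f_{>W}\|_t\le C\ep^{17/10}.
\]
Put $A_+=Ae^{[g]}$ and $f_+=\log(e^{-[g]}e^g)$. Then $\|f_+-g_{>W}\|_t\le C\ep^2$, so $|f_+-f_{>W}|_{r_0}\le C\ep^{7/10-\delta}$. Also
$|f_+|_s\le2|g_{>W}|_s\le2e^{-\kappa W}|g|_{r_0}\le C\ep^{3-\delta}$.

For II. By $(\mathrm D_\ep)$ we have $|2\xi|_\T\ge\ep^{\delta/4}/2$, which gives the first bound. By (B2) we may assume that $A=R_\xi$ and $\|f\|_t\le C\ep^{1-\delta/4}$. Eliminate the modes of $f^0$ with $0<w(n)\le K\ell$ and those of $f^+$ with $0<w(n-k)\le K\ell$. All divisors are at least $\ep^{\delta/4}/2$. We obtain $g$ with $|g|_s\le C\ep^{1-\delta/4}$ and $|g|_{r_0}\le C\ep^{-5\delta/4}$.

Now conjugate by $Z_k$. By \eqref{shift}, a nonzero mode $n'$ of $\tilde g$ has $w(n')>K\ell$, and it comes from a mode $n\in\{n',n'\pm k\}$ of $g$. Since $|k|/|n'|\le(3/K_1)^{1/\nu}\le\frac12$, \eqref{conc} and \eqref{K} give $r_0w(n')\le r_0w(n)+\delta\ell/4$. Therefore
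\[
|\tilde g-[\tilde g]|_{r_0}\le C\ep^{-3\delta/2},\qquad|\tilde g-[\tilde g]|_s\le C\ep^{K_1-3\delta/2}\le\ep^3.
\]
Put $A_+=\pm R_{\xi-k\cdot\alpha/2}e^{[\tilde g]}$, with the sign that makes it close to $I$, and $f_+=\log(e^{-[\tilde g]}e^{\tilde g})$. With $t'=\ep^{3+3\delta/2}$ we have $\|f_+\|_{t'}\le2\|\tilde g-[\tilde g]\|_{t'}\le C\ep^3$. This gives both bounds on $f_+$.
\end{proof}

\subsection{Recovering the top norm}
After many resonant steps $|f|_{r_0}$ may be large. We repair this by a conjugation to nearly Schr\"odinger form, in which the large norm only appears multiplied by a small one.

\begin{lemma}\label{l:top}
Let $X\in\sll$, $x=\|X\|>0$, $M\ge1$ and $xM\le c$. If $|f|_s\le x^3$ and $|f|_{r_0}\le M$, then $e^Xe^f$ is conjugate to a cocycle within $CxM$, in the norm $|\cdot|_{r_0}$, of $\smat2{-1}10$ or $\smat21{-1}0$.
\end{lemma}
\begin{proof}
After a rotation, $X=\smat0b{b'}0$ with $|b|=x$. Let $t=x^3/M$, so that $\|f\|_t\le2x^3$. On the mode $n$, $\mathcal L$ differs from the scalar $e^{2\pi in\cdot\alpha}-1$ by at most $3x$. So we can eliminate all modes with $|n\cdot\alpha|_\T\ge x$, with $D=1/x$. Call the result $\mathcal C=(a_{ij})=e^Xe^g$.

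Let $\|\cdot\|'$ be the algebra norm with weight $\Omega_{\infty,t}(n)e^{|n\cdot\alpha|_\T/x}$. Then $\|g\|'\le e\|g\|_t$, so $\|\mathcal C-e^X\|'\le Cx^3$. Hence $u=\log(a_{12}/b)$ satisfies $\|u\|'\le Cx^2$. Write $\tau\varphi=\varphi(\cdot+\alpha)$ and $\Delta=\tau-1$. We have $\|\Delta^j\varphi\|_t\le Cx^j\|\varphi\|'$ for $j=1,2$, and $\|\varphi\|_{x/M}\le x^{-2}\|\varphi\|_t$. Therefore
\begin{equation}\label{top}
\|\mathcal C-I\|_{x/M}+\|\Delta u\|_{x/M}\le Cx,\qquad\|\Delta a_{11}\|_{x/M}+\|\Delta^2u\|_{x/M}\le Cx^2.
\end{equation}
Put $\phi=e^{-u/2+\Delta u/4}$ and $\psi=e^{-\Delta^2u/4}$, so that $\psi\phi(\tau\phi)a_{12}=b$. The matrix
\[
T=\mat{\psi(\tau\phi)a_{11}}{\psi(\tau\phi)a_{12}}{\phi}{0}
\]
has constant determinant $-b$, and
\[
(\tau T)\,\mathcal C\,T^{-1}=\mat{V/\psi}{-\psi}{1/\psi}{0},\qquad
V=(\tau a_{11})e^{-\tau\Delta u/2}+a_{22}e^{\Delta u-\tau\Delta u/2}.
\]
To see this, note that the second row of $(\tau T)\mathcal C$ is $1/\psi$ times the first row of $T$. The determinant then gives the entry $-\psi$, and the $(1,2)$ entry of $(\tau T)\mathcal C$ gives $V$.

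Up to terms at least quadratic in $\tau a_{11}-1$, $a_{22}-1$, $\Delta u$ and $\tau\Delta u$, the function $V-2$ equals
\[
(\operatorname{tr}\mathcal C-2)+\Delta a_{11}-\Delta^2u=-\det(\mathcal C-I)+\Delta a_{11}-\Delta^2u .
\]
By \eqref{top}, $\|V-2\|_{x/M}+\|\psi-1\|_{x/M}\le Cx^2$. Thus $|V-2|_{r_0}+|\psi-1|_{r_0}\le CxM$, and the same bound holds for $V/\psi-2$ and $1/\psi-1$. Finally replace $T$ by $|b|^{-1/2}T$, multiplied on the left by $\operatorname{diag}(1,-1)$ if $b>0$, so that its determinant is $1$.
\end{proof}

\subsection{KAM scheme}
Start from $(A_0,f_0)$ with $|f_0|_{r_0}\le\ep_0$ and $\ep_0$ small. As long as $(\mathrm D_{\ep_j})$ holds, Proposition \ref{p:step} produces $\ep_j$-admissible pairs $(A_j,f_j)$ with $\ep_{j+1}=\ep_j^2$. The bound on $\|A_j\|$ persists because each step either moves $A_j$ by $O(\ep_j)$ or returns a matrix of norm at most $2$.

\begin{proposition}\label{p:scheme}
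If this iteration can be continued indefinitely from some admissible pair, then the cocycle is almost reducible with width $r_0$.
\end{proposition}
\begin{proof}
Suppose first that there are finitely many resonant steps. For $j\ge i$ and $i$ large, case I gives
\[
|f_{j+1}|_{r_0}\le|(f_i)_{>W_j}|_{r_0}+\sum_{m\ge i}\ep_m^{1/2}.
\]
Letting $j\to\infty$ and then $i\to\infty$ shows that $|f_j|_{r_0}\to0$. The $A_j$ converge, so we are done.

Otherwise let $i<j$ be consecutive resonant steps. By case II at step $i$ and case I afterwards, $|f_j|_{r_0}\le M:=2\ep_i^{-2\delta}$, and $A_j=e^X$ with $x=\|X\|\le C\ep_i^{1/10}$. By case II at step $j$, $x\ge c\ep_j^{\delta/4}$, so $|f_j|_s\le\ep_j\le x^3$. Since $xM\le C\ep_i^{1/10-2\delta}\to0$, Lemma \ref{l:top} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\delta=1/100$ and $C_\nu=400K_1/(1-\nu)$. Then $r_0>C_\nu\beta$ means $\beta<\delta/(4K)$. Pick $b$ strictly between these two numbers. There is $\gamma>0$ with $|n\cdot\alpha|_\T\ge\gamma e^{-bw(n)}$ for all $n\ne0$. Hence $(\mathrm D_\ep)$ holds for all small $\ep$, and Proposition \ref{p:scheme} applies.
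\end{proof}

\section{Proof of Theorem \ref{t2}}
We construct cocycles near $\smat1101$ whose return maps are exactly conjugate to a supercritical almost Mathieu cocycle. The mechanism, a small modulation that dominates a tunnelling coefficient, is familiar from the adiabatic theory of Fedotov--Klopp \cite{FK}.

Fix $c_0>0$ with $r_0+3c_0<r_*$. There are arbitrarily large $q$ with $Q\ge H^\nu e^{(r_0+3c_0)w(q)/2}$. Changing the sign of $q$, assume $\omega=q\cdot\alpha-p=1/Q$. Let $(m,p')$ realize $H$, and put
\[
\gamma=Q(m\cdot\alpha-p'),\qquad\sigma=e^{-(r_0+c_0)w(q)/2},\qquad\Lambda=\sigma Q\ge H^\nu e^{c_0w(q)}.
\]
Then $|m|+|\gamma|=H$. The number $\gamma$ is irrational, because $(1,\alpha)$ is rationally independent and $(m,p')\notin\R(q,p)$.

\subsection{A large elliptic monodromy}
Let $\Phi(x,x')$ be the propagator of
\[
y''=\Lambda^2(\cos2\pi x-\lambda)y
\]
in the variables $(y,\omega y')$. For $\lambda=-1$ we have $\operatorname{tr}\Phi(1,0)\ge2$. The lowest Dirichlet eigenvalue $\lambda$ on $[0,1]$ lies in $(-1,0)$ for large $\Lambda$, as the test function $\sin\pi x$ shows. There $\Phi(1,0)$ has a negative eigenvalue, so its trace is at most $-2$. We may therefore fix $\lambda\in(-1,0)$ with $\operatorname{tr}\Phi(1,0)=0$.

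The matrices $\mathcal M(x)=\Phi(x+1,x)$ are mutually conjugate and have trace zero. So $\mathcal M(x)=\pm P(x)JP(x)^{-1}$ with $P(x)\in\SL$ and a fixed sign, and $\|\mathcal M(x)\|=\|P(x)\|^2$. The matrix $P(x)^{-1}\Phi(x,0)P(0)$ commutes with $J$, so it is a rotation. On $[0,\frac16]$ we have $\cos2\pi x-\lambda\ge\frac12$. Hence
\[
\|P(\tfrac16)\|\,\|P(0)\|\ge\|\Phi(\tfrac16,0)\|\ge\cosh\frac{\Lambda}{6\sqrt2}\ge\tfrac12e^{\Lambda/9}.
\]
Choose $x_*\in\{0,\frac16\}$ so that $\mathcal M=\mathcal M(x_*)$ has norm at least $\frac12e^{\Lambda/9}$. In some orthonormal basis $\mathcal M=\smat0{-\Gamma}{1/\Gamma}0$ with $|\Gamma|=\|\mathcal M\|$. Let $\mathcal N$ be the matrix that equals $\smat0010$ in this basis. For $V\in\R$,
\begin{equation}\label{amo}
\mathcal M\Big(I-\frac V\Gamma\mathcal N\Big)\quad\text{is similar to}\quad S(V)=\mat V{-1}10,
\end{equation}
by a matrix that does not depend on $V$.

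\subsection{The perturbation}
Fix $\nu'\in(\nu,1)$ and a function $\chi_0$ with support in $(0,\frac1{400})$, integral $1$, and $\sup|\chi_0^{(j)}|\le C^{j+1}(j!)^{1/\nu'}$. Put
\[
\chi(x)=\int_{x-\omega}^x\chi_0(y-x_*)\,dy,\qquad G(x)=\Gamma^{-1}\chi(x)\Phi(x,x_*)\mathcal N\Phi(x_*,x).
\]
Then $\chi$ is supported in $(x_*,x_*+\frac1{200})$, and $\sum_k\chi(x+k\omega)=1$. Gronwall's inequality in the variables $(y,y'/\Lambda)$ gives $\|\Phi(x,x_*)\|\le\sigma^{-1}e^{3\Lambda/100}$ for complex $x$ with $|x-x_*|\le\frac1{100}$. By Cauchy's estimates, $\sup\|G^{(j)}\|\le e^{-\Lambda/30}C^{j+1}(j!)^{1/\nu'}$ for large $q$. So the Fourier transform of $G$ on $\R$ satisfies
\[
\|\hat G(\zeta)\|\le Ce^{-\Lambda/30}e^{-c|\zeta|^{\nu'}}.
\]
With $x=q\cdot\theta$, define the $\Z^d$-periodic functions
\[
F(\theta)=-4\sum_{j\in\Z}G(x-j)\cos2\pi\big(m\cdot\theta-\gamma(x-j)\big),\qquad
A(\theta)=\Phi(x+\omega,x)\big(I+F(\theta)\big).
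\]
At most one term of the sum is nonzero. So $F(\theta)$ is nilpotent and $A(\theta)\in\SL$.

By Poisson summation, $F=-2\sum_{\pm}\sum_{n\in\Z}\hat G(n\pm\gamma)e^{2\pi i(nq\pm m)\cdot\theta}$. Also $w(nq\pm m)\le(|n\pm\gamma|^\nu+2H^\nu)w(q)$. Hence
\[
|F|_{r_0}\le\exp\Big(-\frac\Lambda{30}+2r_0H^\nu w(q)+Cw(q)^{\nu'/(\nu'-\nu)}\Big)\longrightarrow0 .
\]
Next, $\Phi(x+\omega,x)$ is the time-one map of
\[
\partial_\tau Y=\mat01{\sigma^2(\cos2\pi(x+\tau\omega)-\lambda)}0Y.
\]
Solving this equation in the algebra $G^\nu_{r_0}$ shows that $\Phi(x+\omega,x)$ is within $C\sigma^2e^{r_0w(q)}=Ce^{-c_0w(q)}$ of $\smat1101$. Thus $A\to\smat1101$ in $G^\nu_{r_0}$ as $|q|\to\infty$.

\subsection{Nonuniform hyperbolicity}
Fix $q$ and follow the orbit $\theta_k=k\alpha$, so that $q\cdot\theta_k\equiv k\omega\pmod1$. Let $k_j$ be the least $k$ with $k\omega\ge x_*+j$, and let $V_j=4\cos2\pi j\gamma$. We have $m\cdot\theta_k-\gamma(k\omega-j)\equiv j\gamma\pmod 1$. So for $k_j\le k<k_{j+1}$,
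\[
A(\theta_k)=\Phi\big((k+1)\omega,x_*+j\big)\Big(I-\frac{V_j}\Gamma\chi(k\omega-j)\mathcal N\Big)\Phi(x_*+j,k\omega).
\]
Since $\mathcal N^2=0$ and the values of $\chi$ add up to $1$,
\[
A(\theta_{k_{j+1}-1})\cdots A(\theta_{k_j})=P_{j+1}\,\mathcal M\Big(I-\frac{V_j}\Gamma\mathcal N\Big)P_j^{-1},\qquad P_j=\Phi(k_j\omega,x_*+j).
\]
The $P_j$ are bounded. Let $\mathcal S_n$ denote the iterates of the cocycle $y\mapsto S(4\cos2\pi y)$ over the rotation by $\gamma$. By \eqref{amo}, the norms of $\mathcal A_{k_{j+n}-k_j}(\theta_{k_j})$ and $\mathcal S_n(j\gamma)$ agree up to a factor bounded independently of $j$ and $n$. Moreover $|k_{j+n}-k_j-nQ|\le1$, and the points $j\gamma$ are dense in $\T$.

As in Herman's argument \cite{H}, the upper left entry of $\mathcal S_n$ has a Fourier coefficient of modulus $2^n$. So $\sup\|\mathcal S_n\|\ge2^n$, and Furman's theorem gives $L(\alpha,A)>0$. On the other hand, $S(V)S(0)S(-V)=-S(0)$, and $\cos2\pi(\frac14+j\gamma)$ is odd in $j$. So $\|\mathcal S_{2n+1}(\frac14-n\gamma)\|=1$ for all $n$, and $(\alpha,A)$ is not uniformly hyperbolic.

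Finally, let $\mathcal Z$ be the $G^\nu_{r_0}$-closure of the set of nonuniformly hyperbolic cocycles. It is invariant under conjugacies, constant similarities in $\mathrm{GL}(2,\R)$, and change of sign. It contains $\smat1101$, hence all parabolic matrices, hence $\pm I$. Conjugating $I$ by $Z_{2k}$ shows that it contains a dense set of rotations. So it contains all rotations and all elliptic matrices. The last assertion of the theorem is \eqref{dich}.\qed

\section{Proof of Theorem \ref{t3}}
Since $r_*<\infty$, Lemma \ref{l:ar} gives $\beta<\infty$. Fix $b>\beta$, and fix $\delta\le1/100$ so small that
\[
r_1:=r_0-2\delta\kappa>r_* .
\]
For large $q$ we have $H\le Q\le e^{bw(q)}$. By the definition of $r_*$, there is therefore $\mu\in(0,\nu)$ such that
\begin{equation}\label{rho}
\rho:=e^{-r_1w(q)/2}\le H^\mu/Q\qquad\text{for all large }q.
\end{equation}
We use the scheme of Section \ref{s:kam} with this $\delta$, and add a step for the scales at which $(\mathrm D_\ep)$ fails.

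\begin{proposition}\label{p:liou}
Let $\ep$ be small, let $(A,f)$ be $\ep$-admissible, and suppose $(\mathrm D_\ep)$ fails. Then either $(\alpha,Ae^f)$ is almost reducible with width $r_0$, or $Ae^f$ is conjugate to $\pm A_+e^{f_+}$ with
\[
\|A_+\|\le2,\qquad|f_+|_s\le\ep_+\le\ep^2,\qquad|f_+|_{r_0}\le\ep_+^{-o(1)}.
\]
Here $o(1)\to0$ as $\ep\to0$, uniformly in $(A,f)$.
\end{proposition}

This implies Theorem \ref{t3}. Indeed, at each step apply Proposition \ref{p:step} or Proposition \ref{p:liou}, according to whether $(\mathrm D_{\ep_j})$ holds. Admissibility persists as before, and we may assume that the first alternative of Proposition \ref{p:liou} never occurs. If that proposition is used finitely often, Proposition \ref{p:scheme} applies. Otherwise $|f_j|_s\le\ep_j$ and $|f_j|_{r_0}\le\ep_j^{-o(1)}$ along a subsequence on which $A_j$ converges. By interpolation, $|f_j|_r\to0$ along it for every $r<r_0$.

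It remains to prove Proposition \ref{p:liou}. Let $q\neq0$ be a shortest vector with $|q\cdot\alpha|_\T<\ep^{\delta/4}$. Then $w(q)\le K\ell$, and $|q|\to\infty$ as $\ep\to0$. Since $\ep^{-\delta/4}<Q\le e^{bw(q)}$, the numbers $\ell$, $w(q)$ and $\ln Q$ are comparable. By minimality $(q,p)$ is primitive, so $n\notin\Z q$ implies $(n,p')\notin\R(q,p)$ for every $p'\in\Z$. Applying \eqref{iso} with arbitrarily small $c$, we obtain
\begin{equation}\label{sep1}
|n\cdot\alpha|_\T\ge\ep^{\delta/8}\quad(n\notin\Z q,\ |n|\le2|q|^3),\qquad\frac{\ln H}{\ln|q|}\to\infty\quad(\ep\to0).
\end{equation}
The second statement follows from $H\ge\min(|q|^{1/c},Q\ep^{\delta/8})$. In particular, every fixed power of $|q|$ or $\ell$ is negligible against every positive power of $H$. The definition of $H$ also gives
\begin{equation}\label{sep2}
|n\cdot\alpha|_\T\ge H/(2Q)\qquad(n\notin\Z q,\ |n|\le H/2).
\end{equation}
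Let $\|\cdot\|_\sharp$ be the norm $\|\cdot\|_{h,t}$ with $h=|q|^{-3}$ and $t=e^{-H^\mu}$. It is submultiplicative by Lemma \ref{l:norm}.

\subsection{Reduction to a perturbation of size $\rho$}
\begin{lemma}\label{l:root}
Either $(\alpha,Ae^f)$ is almost reducible with width $r_0$, or $Ae^f$ is conjugate to some $R_\xi e^{f_*}$ with $\|f_*\|_\sharp\le C\rho$.
\end{lemma}
\begin{proof}
Apply (B1) with $\eta=\ep^{\delta/4}$. Then $\|f\|_{\ep^{1+\delta}}\le C\ep^{1-\delta/4}$. If $A=\pm\operatorname{diag}(e^x,e^{-x})$ with $|x|\ge\eta$, Lemma \ref{l:hyp} applies. Up to sign, three cases remain.
\begin{itemize}
\item[(a)] $\|A-I\|\le C\eta$. Put $k=0$.
\item[(b)] $A=R_\xi$ and $|2\xi-k\cdot\alpha|_\T\le\eta$ for some $|k|\le|q|^2$. Replace $k$ by a shortest element of $k+\Z q$. Then $|2\xi-k\cdot\alpha|_\T\le3|q|\eta=o(\ep^{\delta/8})$.
\item[(c)] $A=R_\xi$ and there is no such $k$. Put $k=0$.
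\end{itemize}
In (a) and (b), eliminate, within $|n|\le|q|^3$, the modes of $f^0$ outside $\Z q$ and those of $f^+$ outside $k+\Z q$. In (a) this is a scalar Fourier projection, and on the mode $n$ we have $\mathcal L=e^{2\pi in\cdot\alpha}-1+O(\eta)$. In (c), eliminate, within $|n|\le|q|^2$, the modes of $f^0$ outside $\Z q$ and all modes of $f^+$. By \eqref{sep1} we may take $D=C/\eta$ in each case. The result $g$ satisfies $|g|_s\le C\ep^{1-\delta/4}$ and $|g|_{r_0}\le C\ep^{-5\delta/4}$. Since $r_1=2\delta s+(1-2\delta)r_0$, interpolation gives $|g|_{r_1}\le1$.

Conjugate by $Z_k$, and put $w_*=\max\{w(q)-w(k),\,w(q)/2\}$. We claim that
\begin{equation}\label{osc}
\|\tilde g-[\tilde g]\|_\sharp\le Ce^{-r_1w_*}\le C\rho .
\end{equation}
For $j\ne0$ we have $w(k+jq)\ge w(k)$ and $w(k+jq)+w(k)\ge w(q)$, so $w(k+jq)\ge w_*$. Thus each nonzero mode $n'$ of $\tilde g$ comes from a mode $n$ of $g$ with $w(n)\ge w_*$ and $|n-n'|\le|q|^2$. If $|n|\le|q|^3$, then $h|n'|\le2$. If $|n|>|q|^3$, then $sw(n')\le r_1(w(n)-w(q))$, because $s<r_1$. In both cases
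\[
e^{\min(sw(n'),h|n'|)}\le Ce^{r_1(w(n)-w_*)}.
\]
The other part of the weight contributes at most $e^{-H^\mu}|\tilde g|_{r_0}\le e^{-H^\mu+C\ell}\le e^{-r_1w(q)}$. This proves \eqref{osc}.

In case (c), $[g]$ is a multiple of $J$, and the lemma follows. In (a) and (b) the cocycle is $\pm A'e^{\tilde g}$ with $A'$ close to $I$. Put $X=\log(A'e^{\tilde g})$ and $X_0=\log(A'e^{[\tilde g]})$. Then $\|X-X_0\|_\sharp\le Ce^{-r_1w_*}$. The symmetric part of $X_0$ has norm $y\le Ce^{-r_1w(k)}$. This is trivial if $k=0$. Otherwise it holds because $A'$ is a rotation and $[\tilde g^+]=\widehat{g^+}(k)$. Hence $ye^{-r_1w_*}\le C\rho^2$.

Apply Lemma \ref{l:bal} to $X_0$ with $\lambda=\max(2,y/\rho)$. After this constant conjugation $\|X-X_0\|_\sharp\le C\rho$, and $X_0$ is a multiple of $J$, or has norm at most $3\rho$, or is diagonal. If it is diagonal and $\|X_0\|/\rho$ exceeds a large constant, Lemma \ref{l:hyp} applies. In all other cases $X$ is within $C\rho$ of a small multiple of $J$.
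\end{proof}

\subsection{Removing the resonant modes}
We continue with $R_\xi e^{f_*}$. Fix $a>0$ with $\nu(1-2a)>\mu$, and put $N_0=H^{1-2a}$ and $\eta_0=N_0/Q$. By \eqref{rho}, $\rho=o(\eta_0)$. Also $\eta_0=o(H/Q)$, and $H\le Q$. We distinguish two cases.

\smallskip
\noindent\emph{Case 1: $|2\xi-k\cdot\alpha|_\T>\eta_0$ for all $|k|\le N_0$.} Put $N=N_0$. Within $|n|\le N$, eliminate the modes of $f_*^0$ outside $\Z q$ and all modes of $f_*^+$.

\smallskip
\noindent\emph{Case 2: $|2\xi-k\cdot\alpha|_\T\le\eta_0$ for some $|k|\le N_0$.} Replace $k$ by a shortest element of $k+\Z q$; then $|2\xi-k\cdot\alpha|_\T\le3\eta_0$. Put $N=H^{1-a}$. Within $|n|\le N$, eliminate the modes of $f_*^0$ outside $\Z q$ and those of $f_*^+$ outside $k+\Z q$.

\smallskip
By \eqref{sep2}, Lemma \ref{l:el} applies in the norm $\|\cdot\|_\sharp$ with $D=C/\eta_0$. We get $R_\xi e^g$ with $\|g\|_\sharp\le C\rho$. Let $g_1$ be the sum of the modes of $g$ with $|n|\le N$. Then
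\begin{equation}\label{tail}
|g|_{r_0}\le e^{H^\mu},\qquad|g-g_1|_0\le e^{-cN^\nu}.
\end{equation}

\begin{lemma}\label{l:fl}
There are a conjugacy $B$ and a constant $A_+\in\SL$ with $\|A_+\|\le2$ such that
\[
|B|_{r_0}\le e^{o(N^\nu)},\qquad|B(\cdot+\alpha)^{-1}R_\xi e^{g_1}B\mp A_+|_0\le e^{-cN^\nu}.
\]
\end{lemma}
\begin{proof}
In Case 1, $g_1=\varphi J$, where $\varphi$ has only modes $jq$ with $|j|\le N\le Q/2$. For these, $|jq\cdot\alpha|_\T=|j|/Q$. So the equation $\psi(\cdot+\alpha)-\psi=\varphi-[\varphi]$ has a solution with $\|\psi\|_\sharp\le CQ\rho\le CH^\mu$. Then $B=e^{\psi J}$ conjugates $R_\xi e^{g_1}$ to a constant rotation, and $|B|_{r_0}\le e^{CH^\mu}$.

In Case 2 we use Floquet theory, as in \cite{HY}, after an approximate version of the embedding into a flow of \cite{YZ}.

\smallskip
\emph{A new norm.} The function $\tilde g_1=Z_k^{-1}g_1Z_k$ has its modes in $\Z q$. Since $k$ is shortest in its class, a mode $n'$ of $\tilde g_1$ comes from a mode $n$ of $g_1$ with $|n'|\le2|n|$ and $|n'-n|\le|k|\le N_0$. Let $\|\cdot\|_\flat$ be the norm with parameters
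\[
h'=c_1N_0^{\nu-1},\qquad t'=e^{-C_1N_0^\nu}.
\]
We choose the constants so that $\Omega_{h',t'}(n')\le\Omega_{h,t}(n)$. First take $C_0$ such that $\kappa w(n)\ge sw(k)+H^\mu$ for $|n|\ge C_0N_0$. For these $n$ we have $e^{sw(n')}\le te^{r_0w(n)}$. Next take $c_1$ so small that $2h'|n|\le\min(sw(n),h|n|)$ for $|n|\le C_0N_0$. Finally take $C_1$ so large that $t'e^{r_0w(k)}\le t$ and Lemma \ref{l:norm} applies. Then $\|\tilde g_1\|_\flat\le C\rho$. So $Z_k$ conjugates $R_\xi e^{g_1}$ to $\pm e^X$, where, for some $z\in\R$,
\[
\|X-zJ\|_\flat\le C\rho,\qquad|z|\le C\eta_0 .
\]
Here $X$ is a $1$-periodic function of $x=q\cdot\theta$. The base rotation becomes $x\mapsto x+\omega$, where $\omega=q\cdot\alpha-p=\pm1/Q$. Functions of $x$ are normed as functions of $\theta$.

\smallskip
\emph{Embedding.} For a small $1$-periodic $\sll$-valued function $U$, let $e^{F(U)(x)}$ be the time-one map of $\partial_\tau Y=U(x+\tau\omega)Y$. By the Dyson series, $F$ is analytic on a $\|\cdot\|_\flat$-ball of absolute radius, and
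\[
F(U)=\int_0^1U(\cdot+\tau\omega)\,d\tau+O(\|U\|_\flat^2).
\]
Let $\mathcal T$ be the projection onto the modes $e^{2\pi ijx}$ with $|j|\le N$. On its range, the linear term differs from the identity by $O(N/Q)=o(1)$. So $\mathcal TF-\mathrm{id}$ is $\frac12$-Lipschitz on a ball of absolute radius in that range. Also $F(zJ)=zJ$. Hence there is $U=\mathcal TU$ with
\[
\mathcal TF(U)=\mathcal TX,\qquad\|U-zJ\|_\flat\le C\rho .
\]
The difference $F(U)-X$ has only modes with $|j|>N$, and its $|\cdot|_{r_0}$ norm is at most $1/t'$. Since $N_0=o(N)$, we get $|e^{F(U)}-e^X|_0\le e^{-cN^\nu}$.

\smallskip
\emph{Floquet reduction.} Solve $\omega\Phi'=U\Phi$ with $\Phi(0)=I$. Then $e^{F(U)(x)}=\Phi(x+\omega)\Phi(x)^{-1}$. Since $J$ is antisymmetric, \eqref{rho} gives
\[
\|\Phi(x)\|\le e^{CQ\rho}\le e^{CH^\mu}\qquad(0\le x\le1).
\]
Choose the sign for which $\pm\Phi(1)$ has nonnegative trace. Then $\pm\Phi(1)=e^{\Xi_0}$ with $\Xi_0\in\sll$, $\|\Xi_0\|\le C\|\Phi(1)\|$, and eigenvalues of size $O(H^\mu)$. Lemma \ref{l:bal} with $\lambda=2+\|\Xi_0\|$ gives $P$ such that $\Xi=P^{-1}\Xi_0P$ is normal or has norm at most $3$. So $\|\Xi\|\le CH^\mu$ and $\|P\|\le e^{CH^\mu}$.

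Put $B_1(x)=\Phi(x)Pe^{-x\Xi}$. This function is entire, $B_1(x+1)=\pm B_1(x)$, and $\sup_\R\|B_1\|\le e^{CH^\mu}$. It conjugates $e^{F(U)}$ to $A_+=e^{\omega\Xi}$, up to sign, and $A_+$ is close to $I$. From $B_1'=\omega^{-1}UB_1-B_1\Xi$ we obtain
\[
\|B_1'\|_\flat\le(Q\|U\|_\flat+\|\Xi\|)\|B_1\|_\flat\le C_2N_0\|B_1\|_\flat .
\]
So the modes $e^{2\pi ijx}$, $j\in\frac12\Z$, with $|j|>C_2N_0$ carry at most the fraction $1/(2\pi)$ of $\|B_1\|_\flat$. Bounding each of the other Fourier coefficients by $\sup_\R\|B_1\|$, we find
\[
|B_1|_{r_0}\le\|B_1\|_\flat/t'\le\exp\big(CN_0^\nu w(q)\big)=e^{o(N^\nu)}.
\]
The conjugacy $B(\theta)=Z_k(\theta)B_1(q\cdot\theta)$ has the required properties.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{p:liou}]
Write $B(\cdot+\alpha)^{-1}R_\xi e^gB=\pm A_+(I+F_+)$. We have $|e^g|_{r_0}\le e^{H^\mu}\|e^g\|_\sharp\le2e^{H^\mu}$. By \eqref{tail} and Lemma \ref{l:fl},
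\[
|F_+|_0\le e^{-cN^\nu},\qquad|F_+|_{r_0}\le M,\qquad\text{with }1\le M=e^{o(N^\nu)}.
\]
By interpolation, $|F_+|_s\le\ep_+/4$, where $\ep_+=e^{-c'N^\nu}$ for a fixed $c'>0$. By \eqref{sep1}, $\ep_+\le\ep^2$. Estimating $f_+=\log(I+F_+)$ in the algebra norm $\|\cdot\|_{\ep_+/(4M)}$ gives $|f_+|_s\le\ep_+$ and $|f_+|_{r_0}\le4M=\ep_+^{-o(1)}$.
\end{proof}

\section{Proof of Theorem \ref{t4}}
By Johnson's theorem \cite{J}, $E\in\Sigma_{v,\alpha}$ exactly when $(\alpha,S^v_E)$ is not uniformly hyperbolic. We have $S_E^v=S_E^0\exp\smat00v0$, and $\Sigma_{v,\alpha}\subset[-3,3]$ for small $v$. So the first assertion follows from Theorem \ref{t1} or \ref{t3} and \eqref{dich}.

For the second, Theorem \ref{t2} gives nonuniformly hyperbolic cocycles $A=(a_{ij})$ arbitrarily close to $\smat2{-1}10$ in $G^\nu_{r_0}$. We conjugate them to Schr\"odinger form; compare \cite{AJ} for the analytic case. With $\tau u=u(\cdot+\alpha)$, put
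\[
T=\mat{a_{11}\tau u+a_{21}}{a_{12}\tau u+a_{22}}{u}{1}.
\]
The equation $\det T=1$ reads
\[
\tau u=\big(1-a_{21}+a_{22}u+a_{12}u\,\tau u\big)/a_{11}.
\]
Since $a_{11}-2$, $a_{21}-1$ and $a_{22}$ are small, the contraction principle gives a small real solution $u\in G^\nu_{r_0}$. Then $T$ is close to $I$. The second row of $(\tau T)A$ is the first row of $T$. So $(\tau T)AT^{-1}$ has second row $(1,0)$, and it equals $S^v_2$ with $|v|_{r_0}$ small. This cocycle is nonuniformly hyperbolic, which proves the claim.\qed

\appendix
\section{Proof of Lemma \ref{l:el}}
For $Z\in\Pi\mathfrak g$ let $Y$ be its image under the right inverse. Then $A^{-1}Y(\cdot+\alpha)A=Y+Z$ and $\|Y\|\le D\|Z\|$. So
\[
e^{-Y(\cdot+\alpha)}Ae^fe^Y=Ae^g,\qquad g=\log(e^{-Y-Z}e^fe^Y)=f-Z+\mathcal H(f,Y,Z).
\]
Here $\mathcal H$ is a fixed noncommutative power series, absolutely convergent near the origin. Its monomials have degree at least two. Each of them contains $f$ or $Z$, because $g=0$ when $f=Z=0$. On the ball $\|Z\|\le2\|\Pi\|\|f\|$, the map $Z\mapsto\mathcal H$ is therefore bounded by $CD\|f\|^2$ and has Lipschitz constant at most $CD\|f\|$. If $D\|f\|\le c$, then $Z\mapsto\Pi(f+\mathcal H)$ is a contraction of this ball. At its fixed point $g=(1-\Pi)(f+\mathcal H)$, and all the assertions follow.\qed

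\end{document}
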